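\documentclass{amsart}

\usepackage{amssymb,enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\ep}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Positive random forcing in 2-D: a short proof]{A Short Proof of Flatness for Mean Curvature Flow with Positive Random Forcing in 2-D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feldman proved that a flat front in the plane, moving by curvature and a positive random forcing with finite range of dependence, has an effective speed. The error in the arrival time is of order $t^{2/3}$, and the speed has a logarithmic modulus of continuity in the direction. We give a short, self-contained proof of this theorem which uses only subsolutions. The main new tool is a sup-convolution with a logarithmic kernel. It gives a localized comparison principle in one step, with no regularity below the unit scale.
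\end{abstract}

\maketitle

\section{Introduction}

Let a region of the plane grow with outward normal velocity $V_n=-\kappa+c(x)$, where $\kappa$ is the curvature of its boundary and $c$ is a positive random field. In level set form this motion reads
\begin{equation}\label{e.levelset}
u_t=\tr\left[(I-\tfrac{Du\otimes Du}{|Du|^2})D^2u\right]+c(x)|Du| \ \hbox{ in } \ \R^2\times(0,\infty).
\end{equation}
We start from the half-plane $H(e)=\{x\cdot e\le 0\}$, with $e\in S^1$, and ask how the time $m(x,H(e))$ at which the front arrives at $x$ behaves for large $x\cdot e$.

Armstrong and Cardaliaguet \cite{AC} answered this question when $\inf(c^2-|Dc|)>0$, a condition of Lions and Souganidis \cite{LS} which makes the arrival time Lipschitz. Feldman \cite[Theorem 1.1]{Feldman} showed that in the plane $\inf c>0$ is enough. Our purpose is to give a simpler proof of his theorem.

\begin{theorem}[Feldman]\label{t.main}
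Let $c$ be a stationary random field on $\R^2$ with finite range of dependence, which is almost surely Lipschitz and satisfies $0<c_{\min}\le c\le c_{\max}$. There are a constant $C$ and a deterministic function $\bar c:S^1\to(0,\infty)$ such that, for all $e\in S^1$ and $t,\lambda>0$, the arrival time $m=m(\cdot,H(e))$ satisfies
\[
\P\big(|m(te)-\E[m(te)]|>\lambda t^{2/3}\big)\le Ce^{-\lambda^2/C}
\ \hbox{ and } \
\Big|\E[m(te)]-\frac{t}{\bar c(e)}\Big|\le Ct^{2/3}.
\]
Moreover $|\bar c(e)-\bar c(e')|\le C\,\big|\log|e-e'|\big|^{-1}$ for distinct $e,e'\in S^1$.
\end{theorem}

As in \cite{Feldman}, the fluctuation bound that we actually prove is of order $t^{1/2}$.

The central difficulty is to show that distant parts of the front have little influence, given that $m$ is only known to be uniformly Lipschitz above the unit scale. In \cite{Feldman} this takes three steps. The first is a small scale Lipschitz bound which grows exponentially in time. The second is a quantitative parabolic uniqueness proof, based on that bound and on the Crandall--Ishii lemma. The third is an induction in which the front is repeatedly stopped and regularized.

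We replace all three by Lemma \ref{l.bending}. It says that, up to a bounded error, $(1-\ep)m$ can be bent by a function of slope $e^{-K/\ep}$ and remain a subsolution. The proof is a sup-convolution with the kernel
\[
\phi(z)=\beta\log(1+|z|^4/\delta^4),\qquad \beta\sim\ep .
\]
The $x$-dependence of $c$ produces an error of size $|z||D\phi(z)|\le4\beta$, whatever the value of $\delta$, and the factor $1-\ep$ absorbs it. We may therefore take $\delta$ so small that $\phi$ exceeds, on $|z|=1$, the oscillation of $m$ on unit discs. No other regularity is needed.

Since the lemma produces a subsolution and $m$ is by definition the largest one, the whole proof can be run on maximality. We need no supersolutions, no uniqueness theorem and not even the continuity of $m$. This also shortens the other two parts of the argument. The large scale Lipschitz estimate comes from two explicit barriers, and the concentration estimate from a filtration of finite $\sigma$-algebras. The only results we quote in the proof are the stability of viscosity subsolutions, the Azuma--Hoeffding inequality, and the fact that two paths crossing a rectangle in the two different directions must meet.

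\subsection{Literature}
In periodic media, homogenization was proved in \cite{LS} under the Lions--Souganidis condition. Caffarelli and Monneau \cite{CM} proved it for all positive $c$ in the plane, and showed that it can fail for positive $c$ in three dimensions. In random media, besides \cite{AC,Feldman}, there is the recent work of Fischer and Ingmanns \cite{FI}, which allows impenetrable obstacles. Their result on the effective speed assumes isotropy and a generic forcing and has relative error of order $t^{-1/9+}$, so it does not contain Theorem \ref{t.main}.

We borrow a number of ideas. The overall plan, concentration followed by approximate additivity of the mean, is that of \cite{AC,Feldman}. The large scale Lipschitz estimate was formulated in \cite{Feldman}. Its mechanism, pushing a barrier across a curve which the front has already covered, is due to \cite{CM}; we implement it with the grim reaper in place of moving discs. The martingale which follows the growth of the front goes back to Kesten \cite{Kesten}, and to \cite{ACS,AC} for Hamilton--Jacobi equations. Proposition \ref{p.localization} has the same balance between error and length scale as \cite[Proposition 5.1]{Feldman}. In its proof, the quartic behavior of $\phi$ at the origin is standard for level set equations \cite{Giga}, the use of a rotation is in the spirit of Caffarelli's sup-convolutions \cite{Caffarelli}, and the logarithm resembles the functional used for ordinary differential equations by Crippa and De Lellis \cite{CDL}. The passage from approximate additivity to linearity is the argument of Hyers and Rassias \cite{Hyers,Rassias}.

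\section{Set Up and Preliminary Results}

\subsection{Viscosity subsolutions}
For a $C^2$ function $\chi$ put
\[
F[\chi](x)=c(x)|D\chi(x)|-\max\big\{\xi\cdot D^2\chi(x)\xi:\ |\xi|=1,\ \xi\cdot D\chi(x)=0\big\}.
\]
This is $-\tr[(I-\frac{D\chi\otimes D\chi}{|D\chi|^2})D^2\chi]+c|D\chi|$ where $D\chi\neq0$, and the usual lower semicontinuous envelope where $D\chi=0$. We say that $\chi$ \emph{tests} $u$ at $x$ if $\chi$ is $C^2$ near $x$ and $u-\chi$ has a local maximum at $x$. An upper semicontinuous function $u:\R^2\to\R$ is a \emph{subsolution} in an open set $U$ if $F[\chi](x)\le1$ whenever $\chi$ tests $u$ at a point $x\in U$. When $U$ is not mentioned it is $\R^2$. Constants are subsolutions, and a constant may be added to a subsolution.

We use four elementary properties.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} If a nonempty family of subsolutions in $U$ is locally bounded above, the upper semicontinuous envelope of its supremum is a subsolution in $U$.
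\item\label{S2} If $u_n$ is a subsolution for $c_n$, and $c_n\to c$ locally uniformly, then $\limsup_{n\to\infty,\,y\to x}u_n(y)$ is a subsolution for $c$, provided it is finite.
\item\label{S3} If $\tilde u\ge u$ and $\tilde u(x)=u(x)$, any function testing $\tilde u$ at $x$ tests $u$ at $x$.
\item\label{S4} If $u$ is a subsolution and $t\in\R$, then $u\wedge t$ is a subsolution.
\end{enumerate}
For \ref{S1} and \ref{S2} see \cite[Lemmas 4.2, 6.1 and Remark 6.3]{CIL}. Property \ref{S3} is immediate. For \ref{S4}, let $\theta$ be smooth with $0<\theta'\le1$. Then $F[\theta\circ\chi]=\theta'(\chi)F[\chi]$, so $\theta\circ u$ is a subsolution. Now let $\theta(s)\to s\wedge t$ uniformly and apply \ref{S2}.

\subsection{The random medium}
Let $\Omega$ be the set of $L$-Lipschitz functions $c:\R^2\to[c_{\min},c_{\max}]$, with the topology of locally uniform convergence. For a Borel set $U$ let $\F(U)=\sigma(c(x):x\in U)$. Then $\F(\R^2)$ is the Borel $\sigma$-algebra of $\Omega$. The law $\P$ of $c$ is invariant under translations, and there is $\ell>0$ such that $\F(U)$ and $\F(V)$ are independent whenever $\operatorname{dist}(U,V)\ge\ell$. Taking $L$ deterministic loses nothing, because the Lipschitz constant of $c$ is translation invariant and hence, by ergodicity, almost surely constant.

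\emph{A Borel function $X$ on $\Omega$ which depends only on $c|_U$ is $\F(U)$-measurable.} Indeed, for $U\ne\emptyset$ we have $X(c)=X(c^U)$, where
\[
c^U(x)=c_{\max}\wedge\inf_{y\in U}\big(c(y)+L|x-y|\big).
\]
The infimum can be taken over a countable dense subset of $U$, so $c\mapsto c^U\in\Omega$ is $\F(U)$-measurable.

\subsection{Notations}
Constants $C$ and $K$ depend only on $c_{\min},c_{\max},L,\ell$. The value of $C$ can vary, and $O(1)$ is a quantity bounded in absolute value by $C$. We fix
\begin{equation}\label{e.ra}
r=\max\{2/c_{\min},\ell\} \ \hbox{ and } \ a=4/c_{\min}, \ \hbox{ so that } \ a(c_{\min}-1/r)\ge2 .
\end{equation}
For a nonempty closed set $A$ let $A^+=\{x:d(x,A)\le r\}$. Sets of the form $A^+$ are called \emph{admissible}. Closed half-planes are admissible.

\section{Properties of the Arrival Time}

Everything in this section holds for each fixed $c\in\Omega$.

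\subsection{The arrival time problem}
Let $S$ be admissible. As in \cite[Section 3.1]{Feldman}, the arrival time $m(x,S)=m(x,S,c)$ is the maximal subsolution of
\[
F[m]=1 \ \hbox{ in } \ \R^2\setminus S,\qquad m=0 \ \hbox{ on } \ S.
\]
That is, it is the largest subsolution in $\R^2\setminus S$ which is $\le0$ on $S$.

Our first barrier is a cone. Every subsolution $u$ satisfies
\begin{equation}\label{e.cone}
u(x)\le\max_{\overline B_r(z)}u+a(|x-z|-r)_+ \ \hbox{ for all } \ x,z\in\R^2.
\end{equation}
To see this, let $\varphi(x)=a(|x-z|-r)$. By \eqref{e.ra}, $F[\varphi]=a(c-1/|x-z|)\ge2$ for $|x-z|>r$. For any $n$ the function $u\wedge n-\varphi$ attains its maximum over $\{|x-z|\ge r\}$, and by \ref{S4} it can only do so on $|x-z|=r$. Letting $n\to\infty$ gives \eqref{e.cone}.

\begin{lemma}\label{l.basic}
The function $m=m(\cdot,S)$ exists and has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
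\item\label{i.bound} It is a subsolution in all of $\R^2$, and $0\le m\le a\,d(\cdot,S)$.
\item\label{i.max} Every subsolution $u$ satisfies $u\le\sup_Su+m$.
\item\label{i.comp} Let $U$ be open and disjoint from $S$, and let $w$ be a subsolution in $U$. If $w\le m$ on $\partial U$, then $w\le m$ in $U$.
\item\label{i.usc} For each $x$, the map $c\mapsto m(x,S,c)$ is upper semicontinuous on $\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal A$ be the set of subsolutions in $\R^2\setminus S$ which are $\le0$ on $S$. It contains $0$. If $u\in\mathcal A$, then $u\vee0$ is a subsolution in $\R^2$: use \ref{S1} outside $S$, and \ref{S3} with the zero function at points of $S$. Writing $S=A^+$ and applying \eqref{e.cone} for all $z\in A$ gives $u\le a\,d(\cdot,S)$. By this bound and \ref{S1}, the upper semicontinuous envelope of $\sup\mathcal A$ belongs to $\mathcal A$. It is the largest element $m$, and $m=m\vee0$. This proves existence and \ref{i.bound}. Part \ref{i.max} follows from maximality.

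For \ref{i.comp}, let $\tilde m=m\vee w$ in $U$ and $\tilde m=m$ elsewhere. This function is upper semicontinuous, since $\tilde m\le m\vee w$ with equality on $\partial U$. It satisfies the subsolution condition in $U$ by \ref{S1}, and at all other points by \ref{S3}. So $\tilde m\in\mathcal A$ and $\tilde m\le m$.

For \ref{i.usc}, let $c_n\to c$. The upper limit of $m(\cdot,S,c_n)$ in the sense of \ref{S2} is a subsolution for $c$, and it vanishes on $S$ by \ref{i.bound}. Hence it is at most $m(\cdot,S,c)$.
\end{proof}

\begin{remark}
For completeness we recall why $m(\cdot,H(e))$ is the hitting time of the level set flow. This uses the standard existence, comparison and relabeling theorems for \eqref{e.levelset}, see \cite{GGIS,Giga}, and plays no role below. Let $u$ solve \eqref{e.levelset} with $u(x,0)=-x\cdot e$. Comparison gives $c_{\min}\le u_t\le c_{\max}$, so $T(x)=\min\{t\ge0:u(x,t)\ge0\}$ is continuous. Let $\theta(s)=\min\{c_{\min}s,c_{\max}s\}$. If $\chi$ touches $T$ from above at $x_0\notin H(e)$, then $t-\chi(x)$ touches the solution $\theta^{-1}\circ u$ from below at $(x_0,T(x_0))$, and so $F[\chi](x_0)\le1$. Hence $T\le m$. Conversely, $t-m(x)$ is a supersolution of \eqref{e.levelset} which lies above the solution $a(u\wedge0)$ at time $0$, and therefore at all times. Taking $t=T(x)$ gives $m\le T$.
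\end{remark}

\subsection{The large scale Lipschitz estimate}
The next result is the only place where planar topology enters.

\begin{theorem}\label{t.lip}
If $S$ is admissible and $m=m(\cdot,S)$, then
\[
|m(x)-m(y)|\le19ar+a|x-y| \ \hbox{ for all } \ x,y\in\R^2.
\]
In particular $|m(x)-m(y)|\le\tau:=19ar+a$ when $|x-y|\le1$.
\end{theorem}

\begin{proof}
Fix $x$ and $t>m(x)$. It suffices to show $m(y)\le t+19ar+a|x-y|$ for all $y$. If $d(x,S)\le4r$, this follows from Lemma \ref{l.basic}\ref{i.bound}, so assume $d(x,S)>4r$.

1. Let $W$ be the component of the open set $\{m<t\}$ which contains $x$. Then $m\ge t$ on $\partial W$. If $W$ were disjoint from $S$, Lemma \ref{l.basic}\ref{i.comp} with $w\equiv t$ would give $m(x)\ge t$. So some path in $W$ joins $x$ to $S$. Stop it when it first reaches $\partial B_{4r}(x)$, and call the result $\gamma$. Choose orthonormal coordinates in which $\gamma$ runs from $x=(-2r,0)$ to $(2r,0)$. Then $\gamma\subset\{|y_2|\le4r\}$.

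2. Let $\Sigma=\{|y_1|<\pi r/2\}$, and let $G$ be the component of $\Sigma\setminus\gamma$ containing $\Sigma\cap\{y_2>4r\}$. A part of $\gamma$ crosses the rectangle $[-2r,2r]\times[-4r,4r]$ from left to right, so no path in $G$ crosses it from top to bottom. Therefore $G\subset\{y_2\ge-4r\}$. On $\Sigma$ consider the function
\[
\varphi(y)=a\big(y_2+4r-r\log\cos(y_1/r)\big),
\]
whose level sets are grim reapers. With $\omega=y_1/r$ we have $D\varphi=a(\tan\omega,1)$. The unit vector $\xi=(\cos\omega,-\sin\omega)$ is orthogonal to $D\varphi$, and $\xi\cdot D^2\varphi\,\xi=a/r$. Thus
\[
F[\varphi]=\frac{ac}{\cos\omega}-\frac ar\ge2 .
\]
On $\overline G\cap\Sigma$ the function $\varphi$ is nonnegative and has compact sublevel sets. So for any $n$ the function $m\wedge n-\varphi$ attains its maximum over $\overline G\cap\Sigma$. By \ref{S4} the maximum point is not in $G$. It therefore lies on $\gamma$, where $m-\varphi<t$. Letting $n\to\infty$ we get $m\le t+\varphi$ in $G$.

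3. Let $z=(0,6r)$. The disc $\overline B_r(z)$ lies in $G$, and $\varphi\le12ar$ on it because $-\log\cos1<1$. Since $|z-x|\le7r$, the cone bound \eqref{e.cone} gives
\[
m(y)\le t+12ar+a|y-z|\le t+19ar+a|y-x|. \qedhere
\]
\end{proof}

\section{Estimate of the Random Fluctuations}

By Lemma \ref{l.basic}, $m(x,S)$ is a bounded random variable. We show that it is concentrated on the scale $d(x,S)^{1/2}$.

\begin{proposition}\label{p.fluct}
For every admissible $S$, $x\in\R^2$ and $\theta\in\R$,
\[
\E\exp\big(\theta(m(x,S)-\E[m(x,S)])\big)\le\exp\big(C\theta^2(1+d(x,S))\big).
\]
\end{proposition}

We use the Azuma--Hoeffding inequality \cite{Azuma} in the following form: a martingale $M_0,\dots,M_n$ with increments bounded by $b$ satisfies $\E e^{\theta(M_n-M_0)}\le e^{nb^2\theta^2/2}$. Our martingale reveals only which lattice squares the front has met at each integer time.

\begin{proof}
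1. \emph{Reduction to compact $S$.} Write $S=A^+$ and let $S_j=(A\cap\overline B_j)^+$ for large $j$. The functions $m(\cdot,S_j)\ge m(\cdot,S)$ decrease in $j$. Their limit is a subsolution by \ref{S2} and vanishes on $S=\bigcup_jS_j$, so it equals $m(\cdot,S)$. By bounded convergence we may assume that $S$ is compact.

Write $m=m(\cdot,S)$. Let $V_0=S$, and for $k\ge1$ let $V_k$ be the union of the closed unit lattice squares which meet $\{m<k\}$. These closed sets increase with $k$. We have $m\ge k$ outside $V_k$, and by upper semicontinuity also on $\partial V_k$. By Theorem \ref{t.lip}, $m\le k+C$ on $V_k^+$.

2. \emph{Restarting from $V_k$.} We claim that
\begin{equation}\label{e.restart}
m(x)=m(x)\wedge k+m(x,V_k^+)+O(1).
\end{equation}
If $x\in V_k$, then $m(x,V_k^+)=0$ and $m(x)\le k+C$, so this holds. If $x\notin V_k$, then $m(x)\wedge k=k$ and
\[
k+m(x,V_k^+)\le m(x)\le k+C+m(x,V_k^+).
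\]
Here the first inequality is Lemma \ref{l.basic}\ref{i.comp} in $U=\R^2\setminus V_k$, and the second is Lemma \ref{l.basic}\ref{i.max} for the set $V_k^+$.

3. \emph{The sets $V_k$ grow at bounded speed.} Let $R=2+4c_{\max}$ and suppose $d(y,V_k)>R$. The function $w=k+1-|\cdot-y|^2/R^2$ is a subsolution in $B_R(y)$, since there $F[w]\le2/R^2+2c_{\max}/R\le1$. On $\partial B_R(y)$ we have $w=k\le m$. Lemma \ref{l.basic}\ref{i.comp} gives $m(y)\ge k+1$. Hence
\[
V_k\subset V_{k+1}\subset\{d(\cdot,V_k)\le R+2\}.
\]
In particular each $V_k$ is compact and takes only finitely many values as $c$ varies.

For nonempty compact $A$ define the deterministic number $g(A)=\E[m(x,A^+)]$. If $A\subset A'\subset\{d(\cdot,A)\le R+2\}$, then parts \ref{i.bound} and \ref{i.max} of Lemma \ref{l.basic} give $0\le m(x,A^+)-m(x,(A')^+)\le a(R+2)$ for every $c$. Therefore
\begin{equation}\label{e.gstep}
g(V_{k+1})=g(V_k)+O(1).
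\end{equation}

4. \emph{Independence.} Let $\G_k$ be the finite $\sigma$-algebra generated by $V_0,\dots,V_k$. Its atoms have the form $\mathcal E=\{V_0=A_0,\dots,V_k=A_k\}$. They are Borel, because by Lemma \ref{l.basic}\ref{i.usc} the condition that a given square meets $\{m<j\}$ is open in $c$. We claim that $\mathcal E\in\F(A_k)$.

Suppose $c\in\mathcal E$ and $c'=c$ on $A_k$, and let $m'=m(\cdot,S,c')$. The subsolution $m\wedge k$ is constant outside the closed set $A_k$, so it is also a subsolution for $c'$. Thus $m\wedge k\le m'$. This implies $\{m'<k\}\subset A_k$, so the same argument gives $m'\wedge k\le m$. Hence $m\wedge k=m'\wedge k$ and $c'\in\mathcal E$. The indicator of $\mathcal E$ therefore depends only on $c|_{A_k}$, which proves the claim.

By its definition, $m(x,A_k^+)$ depends only on the values of $c$ outside $A_k^+$. That region is at distance at least $r\ge\ell$ from $A_k$, so $m(x,A_k^+)$ is independent of $\mathcal E$. It follows that
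\begin{equation}\label{e.cond}
\E[m(x,V_k^+)\mid\G_k]=g(V_k).
\end{equation}

5. \emph{The martingale.} Let $M_k=\E[m(x)\mid\G_k]$, so that $M_0=\E[m(x)]$, and let $N=\min\{k:x\in V_k\}$. Then $N-1\le m(x)\le N+C$, and $N\wedge k$ is $\G_k$-measurable. By \eqref{e.restart} and \eqref{e.cond},
\[
M_k=N\wedge k+g(V_k)+O(1).
\]
With \eqref{e.gstep} this gives $M_{k+1}=M_k+O(1)$. For $n=\lfloor a\,d(x,S)\rfloor+1$ we have $m(x)<n$, so $x\in V_n$, $N\le n$ and $g(V_n)=0$. Thus $m(x)=M_n+O(1)$. Now apply the Azuma--Hoeffding inequality to the martingale $M_0,\dots,M_n,m(x)$.
\end{proof}

Take $S=H(e)$ and $x=te$. For $t\ge1$, Chebyshev's inequality gives
\[
\P\big(|m(te)-\E[m(te)]|>\lambda t^{1/2}\big)\le2e^{-\lambda^2/C}.
\]
For $t\le1$ we have $0\le m(te)\le at\le at^{2/3}$. Together these prove the first estimate of Theorem \ref{t.main}.

\section{Estimate of the Deterministic Error}

\subsection{A localized comparison principle}
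Both remaining assertions of Theorem \ref{t.main} come from the following proposition. It compares two arrival times at a point $x$, discounting their difference at boundary points far from $x$.

\begin{proposition}\label{p.localization}
There is a constant $K$ with the following property. Let $0<\ep\le\frac12$ and $\eta=e^{-K/\ep}$. Let $S,S'$ be admissible, let $U$ be an open set disjoint from $S'$, and let $x\in U$. Then
\[
(1-\ep)m(x,S)-m(x,S')\le C+\sup_{y\in\partial U}\big\{(1-\ep)m(y,S)-m(y,S')-\eta|y-x|\big\}.
\]
\end{proposition}

The content of the proposition is in the next lemma. Recall $\tau$ from Theorem \ref{t.lip}.

\begin{lemma}\label{l.bending}
There is a constant $K$ with the following property. Let $0<\ep\le\frac12$ and $\eta=e^{-K/\ep}$. Let $u$ be a subsolution with $|u(x)-u(y)|\le\tau$ for $|x-y|\le1$, and let $\psi\in C^2(\R^2)$ satisfy $|D\psi|\le\eta$ and $D^2\psi\le\eta I$. Then there is a subsolution $w$ with
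\[
0\le w-\big((1-\ep)u-\psi\big)\le\tau+1 .
\]
\end{lemma}

\begin{proof}[Proof of Proposition \ref{p.localization}]
Call the supremum $M$, and assume it is finite. Apply the lemma to $u=m(\cdot,S)$ and $\psi(y)=\eta(1+|y-x|^2)^{1/2}$. Then $w-M-\tau-1\le m(\cdot,S')$ on $\partial U$, and hence in $U$ by Lemma \ref{l.basic}\ref{i.comp}. Finally $w(x)\ge(1-\ep)m(x,S)-1$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{l.bending}]
1. Set
\[
\delta=\eta^{1/8},\qquad\beta=\frac{\ep}{8(1+L)},\qquad\phi(z)=\beta\log\Big(1+\frac{|z|^4}{\delta^4}\Big).
\]
We have $\delta\le8\ep/K$, and $\phi\ge K/(16(1+L))$ on $|z|=1$. So we can fix $K$, independently of $\ep$, such that
\begin{equation}\label{e.K}
\delta\le\beta,\qquad(12+4c_{\max})\delta\le\ep/2,\qquad\phi>\tau+1 \ \hbox{ on } \ |z|=1.
\end{equation}
Differentiating, and dropping a nonpositive term in the Hessian,
\begin{equation}\label{e.phi}
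|D\phi(z)|=\frac{4\beta|z|^3}{\delta^4+|z|^4},\qquad D^2\phi(z)\le\frac{12|z|^2}{\delta^4+|z|^4}\,I\le\frac6{\delta^2}\,I.
\end{equation}
Let $v=(1-\ep)u-\psi$ and define the upper semicontinuous function
\[
w(y)=\max_{|x-y|\le1}\big\{v(x)-\phi(x-y)\big\}.
\]
Since $|v(x)-v(y)|\le\tau+1$ for $|x-y|\le1$, we have $v\le w\le v+\tau+1$. By \eqref{e.K}, every maximizer satisfies $|x-y|<1$. It remains to check that $w$ is a subsolution.

2. Let $\chi$ test $w$ at $y_0$, let $x_0$ be a maximizer for $w(y_0)$, and put $z=x_0-y_0$ and $q=D\phi(z)$. As $|z|<1$,
\begin{equation}\label{e.max}
(x,y)\mapsto v(x)-\phi(x-y)-\chi(y) \ \hbox{ has a local maximum at } \ (x_0,y_0).
\end{equation}
Varying $y$ alone gives $D\chi(y_0)=q$ and $D^2\chi(y_0)\ge-D^2\phi(z)$. If $|z|\le\delta^3$, then \eqref{e.phi} and \eqref{e.K} already yield
\[
F[\chi](y_0)\le4c_{\max}\delta^5+12\delta^2\le1 .
\]

3. Suppose now that $\delta^3<|z|<1$. Then $(\delta^4+|z|^4)/|z|^3\le2\delta^{-5}$, so $|q|\ge2\beta\delta^5\ge2\delta^6$. Let $p=q+D\psi(x_0)$. Since $|p-q|\le\delta^8$, we have $p\ne0$ and
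\[
\Big|\frac p{|p|}-\frac q{|q|}\Big|\le\frac{2|p-q|}{|q|}\le\delta^2 .
\]
Hence the rotation $Q$ taking $p/|p|$ to $q/|q|$ satisfies $\|I-Q\|\le\delta^2$. Substitute $y=Y(x):=y_0+Q(x-x_0)$ in \eqref{e.max}. This shows that
\[
\Phi(x)=\psi(x)+\phi(x-Y(x))+\chi(Y(x))
\]
tests $(1-\ep)u$ at $x_0$. By the homogeneity of $F$ we get $F[\Phi](x_0)\le1-\ep$.

The gradient of $\Phi$ is
\[
D\Phi(x_0)=D\psi(x_0)+(I-Q)^Tq+Q^Tq=p.
\]
Let $\xi$ be a unit vector orthogonal to $p$. Then $Q\xi$ is a unit vector orthogonal to $q$, and by \eqref{e.phi}
\[
\xi\cdot D^2\Phi(x_0)\xi\le\delta^8+6\delta^{-2}|(I-Q)\xi|^2+Q\xi\cdot D^2\chi(y_0)Q\xi
\le7\delta^2+Q\xi\cdot D^2\chi(y_0)Q\xi .
\]
For the first order term, \eqref{e.phi} gives $|z||q|\le4\beta$, so
\[
c(y_0)|q|\le c(x_0)|q|+L|z||q|\le c(x_0)|p|+c_{\max}\delta^8+\ep/2 .
\]
Combining the last two displays and using \eqref{e.K},
\[
F[\chi](y_0)\le F[\Phi](x_0)+(7+c_{\max})\delta^2+\ep/2\le1. \qedhere
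\]
\end{proof}

\subsection{Approximate additivity and convergence of the expectations}
Fix $e\in S^1$, and write $H=H(e)$ and $f(t)=\E[m(te,H)]$. By stationarity, $\E[m(y,H)]=f(y\cdot e)$ for all $y$. The function $y\cdot e/c_{\max}$ is a subsolution, so Lemma \ref{l.basic} gives
\begin{equation}\label{e.fbounds}
t/c_{\max}\le f(t)\le at \ \hbox{ for } \ t\ge0.
\end{equation}

\begin{lemma}\label{l.additive}
If $t\ge1$ and $0<s\le t$, then $|f(t+s)-f(t)-f(s)|\le Ct^{2/3}$.
\end{lemma}

\begin{proof}
Let $\ep=\frac12t^{-1/3}$ and $\eta=e^{-K/\ep}$. Put $x=(t+s)e$, $H'=H+te$ and $U=\R^2\setminus H'$. With $e^\perp$ a unit vector orthogonal to $e$, define
\[
Z=\sup_{j\in\Z}\big\{|m(te+je^\perp,H)-f(t)|-\eta|j|\big\}.
\]
For $y\in\partial U$ we have $m(y,H')=0$ and $|y-x|\ge|y-te|$. Comparing $y$ with the nearest point $te+je^\perp$ by Theorem \ref{t.lip}, we also have
\[
|m(y,H)-f(t)|-\eta|y-x|\le Z+C.
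\]
Apply Proposition \ref{p.localization} in $U$, first with $(S,S')=(H,H')$ and then with $(S,S')=(H',H)$:
\begin{align*}
(1-\ep)m(x,H)-m(x,H')&\le f(t)+Z+C,\\
(1-\ep)m(x,H')-m(x,H)&\le-f(t)+Z+C.
\end{align*}
Both arrival times are at most $2at$, and $\E[m(x,H')]=f(s)$ by stationarity. Taking expectations,
\[
|f(t+s)-f(t)-f(s)|\le2a\ep t+\E[Z]+C.
\]
By Jensen's inequality and Proposition \ref{p.fluct} with $\theta=\pm\ep$,
\[
e^{\ep\E[Z]}\le\E[e^{\ep Z}]\le2e^{C\ep^2t}\sum_{j\in\Z}e^{-\ep\eta|j|}\le\frac C{\ep\eta}\,e^{C\ep^2t}.
\]
Thus $\E[Z]\le C\ep t+C\ep^{-2}$, and the choice of $\ep$ gives the result.
\end{proof}

Taking $s=t$ in the lemma shows that, whenever $2^kt\ge1$,
\[
|2^{-k-1}f(2^{k+1}t)-2^{-k}f(2^kt)|\le C2^{-k/3}t^{2/3}.
\]
So $\mu(t)=\lim_{k\to\infty}2^{-k}f(2^kt)$ exists for all $t>0$, and $|f(t)-\mu(t)|\le Ct^{2/3}$ for $t\ge1$. Applying the lemma to $2^kt$ and $2^ks$ and letting $k\to\infty$ gives $\mu(t+s)=\mu(t)+\mu(s)$. A nonnegative additive function on $(0,\infty)$ is linear. Hence $\mu(t)=t/\bar c(e)$ for a number $\bar c(e)$, which lies in $[1/a,c_{\max}]$ by \eqref{e.fbounds}. For $t\le1$, \eqref{e.fbounds} gives $|f(t)-\mu(t)|\le at\le at^{2/3}$. This proves the second estimate of Theorem \ref{t.main}.

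\subsection{Continuity of the speed in the normal direction}
Let $e\ne e'$ be unit vectors and $h=|e-e'|$. Since $\bar c$ is bounded, it suffices to treat $h$ smaller than a constant. We may then take
\[
\ep=\frac K{\log(1/(ah))}\in(0,\tfrac12], \ \hbox{ so that } \ \eta=ah .
\]
Apply Proposition \ref{p.localization} with $S=H(e)$, $S'=H(e')$, $U=\{y\cdot e'>0\}$ and $x=te'$. For $y\in\partial U$, Lemma \ref{l.basic}\ref{i.bound} gives
\[
m(y,H(e))\le a|y\cdot(e-e')|\le\eta|y|\le\eta|y-x|.
\]
So the supremum in the proposition is nonpositive, and
\[
(1-\ep)\,m(te',H(e))\le m(te',H(e'))+C.
\]
Take expectations, divide by $t$ and let $t\to\infty$. Since $e\cdot e'=1-h^2/2$, we obtain $(1-\ep)(1-h^2/2)\,\bar c(e')\le\bar c(e)$. Therefore
\[
\bar c(e')-\bar c(e)\le c_{\max}(\ep+h^2/2)\le\frac C{|\log h|}.
\]
Exchanging $e$ and $e'$ completes the proof of Theorem \ref{t.main}. \qed

\end{document}
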